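\documentclass[a4paper,10pt]{amsart}
\title{Derived Equivalences for Nonflat and Nonformal Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 16E35; Secondary: 16S80, 16D90, 16P50, 53D55.}
\keywords{Morita theory, silting complexes, deformation quantization,
Ore localization, graded algebras.}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\mrm}[1]{\mathrm{#1}}
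\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Ho}{\mathrm{H}}
\renewcommand{\k}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\begin{abstract}
We show that any ring derived equivalent to a complete deformation of a
commutative or Azumaya algebra, flat or not, is Morita equivalent to it. The
same holds for simple noetherian rings, for noetherian connected graded
algebras, for enveloping algebras of solvable Lie algebras in characteristic
$0$, and for all flat formal deformations of these rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

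Let $A$ be an associative unital ring. By Rickard's theorem \cite{Ri1}, the
rings derived Morita equivalent to $A$ arise as endomorphism rings of tilting
complexes over $A$. Some tilting complexes are always present: take a
progenerator, split it by central idempotents, and shift the pieces. We call
these {\em trivial}. We say that $A$ is {\em silting-trivial} if every tilting
complex over $A$, and more generally every silting complex, is trivial. A ring
derived Morita equivalent to such an $A$ is Morita equivalent to it.

Local rings and commutative rings have only trivial tilting complexes
\cite{Ye1, RZ}. So do Azumaya algebras \cite{Ne, An}, and the algebras finite
over their centers that were treated by Wu and Zhu \cite{WZ}. All these rings
are {\em centrally local}: they become local after localization at each maximal
ideal of a central subring.

Now let $\K$ be a commutative ring with an ideal $\m$, and let $A$ be a
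$\K$-algebra, viewed as a deformation of $\bar{A} := A / \m A$. Yekutieli
\cite[Theorem 2.7]{Ye2} proved that a two-sided tilting complex between two
$\K$-algebras $A$ and $B$ is a shifted invertible bimodule, under the following
assumptions: $(\K, \m)$ is a complete noetherian local ring; both $A$ and $B$
are flat and $\m$-adically complete; and both $\bar{A}$ and $\bar{B}$ are
commutative with connected spectra.

Our main result (Theorem \ref{thm:main}) makes no assumption on $B$, and needs
neither $\K$-linearity nor connectedness. It says that $A$ is silting-trivial in
each of these cases:
\begin{enumerate}
\item[(a)] $A$ is complete and $\bar{A}$ is centrally local. Flatness is not
needed.
\item[(b)] $A$ is complete and flat, $\m$ is maximal, and $\bar{A}$ is any
silting-trivial ring.
\item[(c)] $A$ is noetherian, $\m A$ lies in its Jacobson radical, and the
maximal ideals of $\bar{A}$ are localizable (for instance $\bar{A}$ is
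commutative or simple). Neither flatness nor completeness is needed.
\end{enumerate}

Most of the work goes into rings that have no formal parameter, and whose center
may be just a field. In Section 2 we prove that the following are
silting-trivial, so that they can also serve as $\bar{A}$ in (b):
\begin{itemize}
\item All simple noetherian rings (Corollary \ref{cor:classes}). Among them are
the Weyl algebras in characteristic $0$, and the quantizations $A[\hbar^{-1}]$
of affine symplectic varieties.
\item Enveloping algebras of solvable Lie algebras in characteristic $0$, and
group algebras of finitely generated nilpotent groups (Corollary
\ref{cor:classes}).
\item All noetherian connected graded algebras, considered as ungraded rings
(Theorem \ref{thm:graded}). This includes every three-dimensional Sklyanin
algebra; those whose automorphism has finite order prime to $3$ were treated in
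\cite{WZ}.
\end{itemize}
The first two items come from a criterion in terms of Ore localization (Theorem
\ref{thm:ore}), which also covers all centrally local rings. For noetherian rings
with the second layer condition it has a converse (Theorem \ref{thm:converse}).
Three examples at the end of the paper show that ``complete'' cannot be replaced
by ``separated'' in (a) or (b), and that ``solvable'' in the second item and
``noetherian'' in the third cannot be omitted.

\section{Cohomology of Silting Complexes}

This section contains the standard facts that we need, followed by two lemmas on
the annihilators of the cohomology of a silting complex.

Modules are left modules and ideals are two-sided, unless stated otherwise.
``Noetherian'' means left and right noetherian. A ring $A$ is {\em local} if its
quotient by the Jacobson radical $\Jac(A)$ is simple artinian. We write
$\cat{D}(A)$ for $\cat{D}(\cat{Mod} A)$, and for a complex $M$ we put
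$\sup M := \sup \{ i \mid \Ho^i M \neq 0 \}$.

A perfect complex $T$ is always represented by a bounded complex of finitely
generated projective modules. Its dual $T^{\vee} := \Hom_A(T, A)$ is a perfect
complex of right modules, and
\[ \Ho^i (T^{\vee} \otimes_A T) \cong \Hom_{\cat{D}(A)}(T, T[i]) . \]
We say that $T$ {\em generates} if $A$ lies in the smallest thick subcategory of
$\cat{D}(A)$ containing $T$. In this case $A' \otimes_A T$ generates over $A'$,
for every ring homomorphism $A \to A'$.

\begin{dfn}
Let $T$ be a perfect complex that generates. It is called {\em silting} if
$\Hom_{\cat{D}(A)}(T, T[i]) = 0$ for $i > 0$, and {\em tilting} if this holds
for $i \neq 0$.
\end{dfn}

See \cite{AI, Ri1}. By a {\em central partition} of $A$ we mean a family
$\{ e_j \}_{j \in \Z}$ of orthogonal central idempotents, almost all zero, with
sum $1$.

\begin{dfn}
A complex is {\em trivial} if it is isomorphic in $\cat{D}(A)$ to
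$\bigoplus_j e_j P[-j]$, for a progenerator $P$ and a central partition
$\{ e_j \}$. The ring $A$ is {\em silting-trivial} if every silting complex over
it is trivial.
\end{dfn}

A trivial complex is tilting. Duality preserves silting complexes and trivial
complexes, so $A$ is silting-trivial if and only if $A^{\mrm{op}}$ is.

The next lemma collects known arguments; cf.\ \cite[Section 2]{Ye1} and
\cite[Lemma 1.7]{WZ}.

\begin{lem} \label{lem:basic}
Let $T \neq 0$ be a perfect complex, and let $p := \sup T$ and
$q := \sup T^{\vee}$.
\begin{enumerate}
\item $T$ is homotopy equivalent to a complex of finitely generated projective
modules concentrated in degrees $[-q, p]$. Hence $\Ho^p T$ and
$\Ho^q T^{\vee}$ are finitely generated, and the tensor product of cocycles
gives an isomorphism
\[ \Ho^q T^{\vee} \otimes_A \Ho^p T \cong
\Ho^{p+q}(T^{\vee} \otimes_A T) . \]
\item Suppose $T$ generates, and there is a central partition with
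$\sup e_j T \leq j$ and $\sup T^{\vee} e_j \leq -j$ for all $j$. Then $T$ is
trivial. In particular, if $T$ generates and $p + q \leq 0$, then
$T \cong P[-p]$ for a progenerator $P$.
\item Suppose $A$ is local. Then $M \otimes_A N \neq 0$ for all nonzero finitely
generated right and left modules $M$ and $N$. Hence
$\sup (T^{\vee} \otimes_A T) = p + q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the last nonzero term of $T$ is in degree $> p$, then the differential
into it is a split surjection, and a contractible summand can be removed. Repeat
this, and then do the same for $T^{\vee}$. The other assertions follow by right
exactness.

(2) By (1) we have $e_j T \cong P_j[-j]$, with $P_j$ finitely generated
projective. Let $P := \bigoplus P_j$, and let $I$ be its trace ideal. Then
$\Hom_A(P, A/I) = 0$. Since $T$ generates, this forces $A / I = 0$.

(3) Let $Q := A / \Jac(A)$. By the Nakayama Lemma $M \otimes_A Q$ and
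$Q \otimes_A N$ are nonzero. So is their tensor product over the simple artinian
ring $Q$, and this is a quotient of $M \otimes_A N$.
\end{proof}

Recall that rings $A$ and $B$ are {\em derived Morita equivalent} if there is an
equivalence of triangulated categories
$\cat{D}^{\mrm{b}}(\cat{Mod} B) \to \cat{D}^{\mrm{b}}(\cat{Mod} A)$.
When $A$ and $B$ are flat algebras over a commutative ring $\K$, a {\em
two-sided tilting complex over $B$-$A$} is an object of
$\cat{D}^{\mrm{b}}(\cat{Mod} B \otimes_{\K} A^{\mrm{op}})$ that is invertible
for the derived tensor product. For $B = A$ their isomorphism classes form the
derived Picard group $\opn{DPic}_{\K}(A)$. It contains the group
$\opn{Pic}_{\K}(A)$ of invertible bimodules.

\begin{prop} \label{prop:morita}
Let $A$ be a silting-trivial $\K$-algebra.
\begin{enumerate}
\item Any ring $B$ derived Morita equivalent to $A$ is Morita equivalent to $A$.
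If $B$ is a $\K$-algebra and the derived equivalence is $\K$-linear, then the
Morita equivalence can be taken $\K$-linear.
\item If $A$ and $B$ are flat $\K$-algebras, then any two-sided tilting complex
$T$ over $B$-$A$ is isomorphic to $\bigoplus_j P e_j[-j]$, for an invertible
$B$-$A$-bimodule $P$ and a central partition $\{ e_j \}$ of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The equivalence sends $B$ to a tilting complex $T$ with
$\End_{\cat{D}(A)}(T) \cong B^{\mrm{op}}$; see \cite[Section 6]{Ri1}. If
$T \cong \bigoplus e_j P[-j]$, then this ring is $\End_A(P)$.

(2) As a complex of right $A$-modules $T$ is tilting, and $B$ maps
isomorphically to its endomorphism ring; see \cite{Ri2} or
\cite[Theorem 1.6]{Ye1}. So there is a central partition such that $T e_j$ has
cohomology only in degree $j$. Now $T = \bigoplus T e_j$ is a decomposition of
complexes of bimodules. Truncating each summand gives the required isomorphism,
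with $P := \bigoplus \Ho^j T$. This bimodule is a progenerator over
$A^{\mrm{op}}$ with endomorphism ring $B$, so it is invertible.
\end{proof}

For the rest of the section $T$ is a silting complex over $A$, and
$E := \End_{\cat{D}(A)}(T)$. The actions of $A$ and $E$ on $\Ho^i T$ commute.
We have no control over the ring $E$; in particular it is not known in advance
to be noetherian. The next lemma is a substitute for that.

\begin{lem}[Uniform annihilation] \label{lem:uniform}
Let $j \in \Z$.
\begin{enumerate}
\item If $x \in A$ annihilates $\Ho^i T$ for all $i > j$, then for some
$n \geq 1$ the set $x^n \Ho^j T$ lies in a finitely generated $E$-submodule of
$\Ho^j T$. In particular the top cohomology of $T$ is finitely generated over
$E$.
\item Let $S \subset A$ be a multiplicative set. Suppose each element of
$\Ho^i T$, for each $i \geq j$, is annihilated by some element of $S$. Then a
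single $s \in S$ annihilates $\Ho^i T$ for all $i \geq j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All morphisms here are in $\cat{D}(A)$. By \cite[Proposition 2.17]{AI}, for
$l$ large there are distinguished triangles
\[ X_{i-1} \to X_i \to T_i[i] \to X_{i-1}[1] , \qquad -l \leq i \leq l , \]
such that $X_{-l-1} = 0$, each $T_i$ is a summand of a finite direct sum of
copies of $T$, and there is a split monomorphism $\iota : A \to X_l$. We take
$l > |j|$.

Let $\rho : A \to A$ be right multiplication by $x$. On
$\Ho^i T = \Hom(A, T[i])$, precomposition with $\rho$ is the action of $x$. So
if $i > j$ and $g : A \to X_i$ is any morphism, then the composition of $g \rho$
with $X_i \to T_i[i]$ is zero, and $g \rho$ lifts to $X_{i-1}$. Starting from
$\iota$ and putting $n := l - j$, we find that $\iota \rho^n$ factors through a
morphism $g : A \to X_j$. Since $\iota$ is split, $\rho^n$ also factors through
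$g$. Thus $x^n \Ho^j T$ lies in the image of the $E$-linear map
\[ g^* : \Hom(X_j, T[j]) \to \Ho^j T . \]
Because $T$ is silting, $\Hom(X_{j-1}, T[j]) = 0$. Therefore $\Hom(X_j, T[j])$
is a quotient of the finitely generated $E$-module $\Hom(T_j, T)$. For the last
assertion take $x = 1$ and $j = \sup T$.

(2) We use descending induction on $j$; for $j > \sup T$ take $s = 1$. Suppose
$x \in S$ annihilates $\Ho^i T$ for all $i > j$. By (1) we have
$x^n \Ho^j T \subset E u_1 + \cdots + E u_r$ for some $u_k \in \Ho^j T$. Choose
successively $s_1, \ldots, s_r \in S$ with $s_k \cdots s_1 u_k = 0$. Then
$s := s_r \cdots s_1 x^n$ works.
\end{proof}

Given $n \geq 1$, write $\til{A} := A[t] / (t^{n+1})$ and
$\til{M} := \til{A} \otimes_A M$, where $t$ is a central variable.

\begin{dfn}
An {\em infinitesimal automorphism} of $A$ is a ring automorphism $\phi$ of
$\til{A}$, for some $n$, that fixes $t$ and is the identity modulo $t$. An ideal
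$I \subset A$ is {\em $\phi$-stable} if $\phi(\til{I}) = \til{I}$. It is {\em
stable} if it is $\phi$-stable for all $\phi$.
\end{dfn}

Sums and intersections of stable ideals are stable.

\begin{exa} \label{exa:stable}
A derivation $\partial$ gives the infinitesimal automorphism
$a \mapsto a + t \partial(a)$, with $n = 1$. So a stable ideal is preserved by
all derivations.

If $A = \bigoplus_{i \geq 0} A_i$ is graded, then for every $n$ there is an
infinitesimal automorphism $\phi_n$ that multiplies $A_i$ by $(1+t)^i$. An ideal
is graded if and only if it is $\phi_n$-stable for all $n$. Indeed, if
$a = a_0 + \cdots + a_n$ with $a_i \in A_i$, then the coefficient of $t^n$ in
$\phi_n(a)$ is $a_n$. This holds in any characteristic.
\end{exa}

\begin{lem}[Stability] \label{lem:stable}
Let $N := \Ho^j T$, let $\phi$ be an infinitesimal automorphism, and let $J$ be
a $\phi$-stable ideal. Then the annihilator $I$ of $N / J N$ is $\phi$-stable.
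In particular the annihilator of $N$ is stable.
\end{lem}

\begin{proof}
Denote restriction of scalars along $\phi$ by ${}^{\phi}(-)$. The $t$-adic
filtrations of $\til{T}$ and ${}^{\phi} \til{T}$ are finite, and multiplication
by powers of $t$ identifies each of their layers with $T$. We have
\[ \Hom_{\cat{D}(\til{A})}(\til{T}, T[1]) \cong
\Hom_{\cat{D}(A)}(T, T[1]) = 0 , \]
and hence
$\Hom_{\cat{D}(\til{A})}(\til{T}, t \cdot {}^{\phi} \til{T}[1]) = 0$.
So there is a homomorphism of complexes $\til{T} \to {}^{\phi} \til{T}$ whose
reduction modulo $t$ is homotopic to the identity of $T$. It is a
quasi-isomorphism on each layer, and thus a quasi-isomorphism. This gives
$\til{N} \cong {}^{\phi} \til{N}$.

Since $J$ is $\phi$-stable, we get $\til{L} \cong {}^{\phi} \til{L}$ for
$L := N / J N$. The annihilators of these two modules are $\til{I}$ and
$\phi^{-1}(\til{I})$.
\end{proof}

\begin{rem}
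Finite generation of the top cohomology over $E$ is a version of the known fact
that silting modules are finitely generated over their endomorphism rings
\cite{AMV}. The point of Lemma \ref{lem:uniform} is that it reaches the lower
cohomologies. The isomorphism $\til{T} \cong {}^{\phi} \til{T}$ is Rickard's
uniqueness of liftings \cite{Ri3}. For finite dimensional algebras, the
rigidity of tilting complexes was applied to automorphism groups in \cite{HS}.
\end{rem}

\section{Localizations and Gradings}

In this section we give two criteria for a ring to be silting-trivial.

By a {\em denominator set} $S \subset A$ we mean a left and right denominator
set. The ring of fractions $A_S$ is flat over $A$ on both sides, and the kernel
of $M \to M_S := A_S \otimes_A M$ consists of the elements annihilated by some
$s \in S$; see \cite[Chapter 10]{GW}.

If $S$ is not central, then it does not act on $T^{\vee} \otimes_A T$. So there
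is no formal reason for $T_S$ to be silting when $T$ is. Nevertheless:

\begin{lem} \label{lem:local}
Let $T$ be a silting complex over $A$, and let $S$ be a denominator set such
that $A_S$ is local. Then $T_S \cong P[-p]$ for an integer $p$ and a
progenerator $P$ over $A_S$.
\end{lem}

\begin{proof}
The complex $T_S$ generates, so it is nonzero. Its dual is
$T_S^{\vee} = T^{\vee} \otimes_A A_S$. Let $p := \sup T_S$,
$q := \sup T_S^{\vee}$ and $Q := A_S / \Jac(A_S)$. By the Nakayama Lemma there
are nonzero homomorphisms
\[ \alpha : \Ho^p T_S \to Q \quad \text{and} \quad
\beta : \Ho^q T_S^{\vee} \to Q \]
of left and right $A_S$-modules respectively. By flatness, their sources are
generated by the images of $\Ho^p T$ and $\Ho^q T^{\vee}$. So there are cocycles
$u \in T^p$ and $v \in (T^{\vee})^q$ with $\alpha(u) \neq 0$ and
$\beta(v) \neq 0$.

Consider the left ideal $L := \{ y \in Q \mid y A \alpha(u) = 0 \}$. It
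satisfies $L A \subset L$. For $s \in S$ the left ideals $L s \subset L$ have
the same length, so $L s^{-1} = L$. Thus $L$ is a two-sided ideal of $Q$. It
does not contain $1$, so $L = 0$. Hence $\beta(v) a \alpha(u) \neq 0$ for some
$a \in A$.

This says that the class of the cocycle $v \otimes a u$ has nonzero image under
\[ \Ho^{p+q}(T^{\vee} \otimes_A T) \to
\Ho^{p+q}(T_S^{\vee} \otimes_{A_S} T_S) \cong
\Ho^q T_S^{\vee} \otimes_{A_S} \Ho^p T_S
\xrightarrow{\beta \cdot \alpha} Q . \]
Since $T$ is silting we must have $p + q \leq 0$. Now use Lemma
\ref{lem:basic}(2).
\end{proof}

\begin{thm} \label{thm:ore}
Let $A$ be a ring, with a family $\{ S_x \}_{x \in X}$ of denominator sets and
rings of fractions $A_x$. Assume that:
\begin{enumerate}
\item[(i)] Every $A_x$ is local.
\item[(ii)] The only stable ideal that meets every $S_x$ is $A$ itself.
\item[(iii)] The homomorphism $A \to \prod_x A_x$ is injective.
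\end{enumerate}
Then $A$ is silting-trivial. If $A$ is noetherian, then \textup{(iii)} follows
from \textup{(ii)}.
\end{thm}

\begin{proof}
Let $T$ be a silting complex. By Lemma \ref{lem:local} we have
$A_x \otimes_A T \cong P_x[-p(x)]$, with $P_x$ a progenerator over $A_x$. For
$j \in \Z$ define ideals
\[ I_j := \opn{Ann}_A \Bigl( \bigoplus_{i \geq j} \Ho^i T \Bigr) , \qquad
J_j := \opn{Ann}_{A^{\mrm{op}}}
\Bigl( \bigoplus_{i > -j} \Ho^i T^{\vee} \Bigr) . \]
They are stable, by Lemma \ref{lem:stable} applied to $T$ and $T^{\vee}$.

Suppose $p(x) \geq j$. Then $\Ho^i T^{\vee} \otimes_A A_x = 0$ for all
$i > -j$, so $J_j$ meets $S_x$ by Lemma \ref{lem:uniform}(2). We claim also that
$I_j$ maps to zero in $A_x$. Since $P_x = A_x \otimes_A \Ho^{p(x)} T$ is a
generator, we can write $1 = \sum_k f_k(s^{-1} u_k)$, with $A_x$-linear maps
$f_k : P_x \to A_x$, elements $u_k \in \Ho^{p(x)} T$, and a common denominator
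$s \in S_x$. For $a \in I_j$ we get $a s = \sum_k f_k(a u_k) = 0$ in $A_x$,
which proves the claim.

If $p(x) < j$, the same argument with $T$ and $T^{\vee}$ exchanged shows that
$I_j$ meets $S_x$ and that $J_j$ maps to zero in $A_x$.

Thus the stable ideal $I_j + J_j$ meets every $S_x$, and $I_j \cap J_j$ maps to
zero in every $A_x$. By (ii) and (iii) we get $A = I_j \oplus J_j$. So
$J_j = A \epsilon_j$ and $I_j = A (1 - \epsilon_j)$ for a central idempotent
$\epsilon_j$. The ideals $J_j$ decrease as $j$ grows; $J_j = A$ for $j \ll 0$;
and $I_j = A$ for $j \gg 0$. Hence the elements
\[ e_j := \epsilon_j - \epsilon_{j+1} = \epsilon_j (1 - \epsilon_{j+1})
\in J_j \cap I_{j+1} \]
form a central partition, with $\sup e_j T \leq j$ and
$\sup T^{\vee} e_j \leq -j$. By Lemma \ref{lem:basic}(2), $T$ is trivial.

Finally assume that $A$ is noetherian and (ii) holds. Let $L_x$ be the kernel of
$A \to A_x$, and let $\phi$ be an infinitesimal automorphism. If $s a = 0$ with
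$s \in S_x$, then $\phi(s) \phi(a) = 0$. Since $\phi(s)$ is invertible in
$A_x[t] / (t^{n+1})$, we get $\phi(a) \in \til{L}_x$. The same applies to
$\phi^{-1}$, so $L_x$ is stable. Therefore $L := \bigcap_x L_x$ is stable. So is
its left annihilator $I$, because $\til{I}$ is the left annihilator of
$\til{L}$. As $L$ is finitely generated as a right ideal, $I$ meets every $S_x$.
Hence $I = A$ and $L = 0$.
\end{proof}

We call $A$ {\em centrally local} if it has a central subring $R$ such that
$A \otimes_R R_{\p}$ is local for every maximal ideal $\p \subset R$.

\begin{cor} \label{cor:central}
A centrally local ring is silting-trivial.
\end{cor}

\begin{proof}
Use the sets $R \setminus \p$. An ideal that meets all of them contains $1$.
\end{proof}

\begin{rem}
For tilting complexes, Corollary \ref{cor:central} is due to Wu and Zhu
\cite[Theorem 0.1, Lemma 1.10]{WZ} when $A$ is finitely presented as an
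$R$-module and is local at all primes of $R$. Their theorem extends the
commutative case \cite{Ye1, RZ, Ye2} and the Azumaya case \cite{Ne, An}. Their
proof, like the one in \cite{Ye2}, shows that the support of the top cohomology
is open and closed in $\opn{Spec} R$. The proof of Theorem \ref{thm:ore} follows
this plan, with Lemmas \ref{lem:uniform}, \ref{lem:stable} and \ref{lem:local}
in place of commutative algebra.
\end{rem}

Let $\p$ be a prime ideal of a noetherian ring $A$, and let $\CC(\p)$ be the set
of elements that are regular modulo $\p$. The ideal $\p$ is {\em localizable} if
$\CC(\p)$ satisfies the left and right Ore conditions. Then $\CC(\p)$ is a
denominator set, and its ring of fractions is local
\cite[Chapters 10 and 14]{GW}. So Theorem \ref{thm:ore} gives:

\begin{cor} \label{cor:noeth}
Let $A$ be a noetherian ring in which every proper stable ideal lies in a
localizable prime ideal. Then $A$ is silting-trivial. This applies in particular
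when all maximal ideals of $A$ are localizable.
\end{cor}

To verify the hypothesis we use a lemma of a classical kind (cf.\ \cite{Ja} and
\cite[Chapter 4]{MR}). We include a proof of the form needed here.

\begin{lem} \label{lem:normal}
Let $\p$ be a prime ideal of a noetherian ring $A$, and let $\CC := \CC(\p)$.
Suppose $y \in \p$ satisfies $A y = y A$ and $\CC y = y \CC$. If $\p / A y$ is
localizable in $A / A y$, then $\p$ is localizable in $A$.
\end{lem}

\begin{proof}
By symmetry it is enough to check the left Ore condition. Let $W$ be the
injective hull of the left module $A / \p$.

First, $y$ acts locally nilpotently on $W$. Indeed, let $V \subset W$ be a
finitely generated submodule. The kernels $V_i$ and the images $y^i V$ of $y^i$
on $V$ are submodules. Choose $n \geq 1$ with $V_n = V_{2n}$; then
$y^n V \cap V_n = 0$. But $V_n$ contains $V \cap (A / \p)$, so it is essential
in $V$. Thus $y^n V = 0$.

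Next, $\CC$ acts injectively on $W$. The submodule
$W' := \{ w \mid y w = 0 \}$ is an $A / A y$-module, so by assumption its
$\CC$-torsion elements form a submodule. This submodule meets $A / \p$
trivially, and hence it is zero. Now suppose $c w = 0$ with $c \in \CC$ and
$0 \neq w \in W$. Choose $i \geq 0$ with $0 \neq y^i w \in W'$, and write
$y^i c = c' y^i$ with $c' \in \CC$. Then $c' y^i w = 0$, a contradiction.

Given $a \in A$ and $c \in \CC$, let $L := \{ b \in A \mid b a \in A c \}$. We
must show that $L$ meets $\CC$. The module $A / L$ embeds in $A / A c$, and
$\Hom_A(A / A c, W) = 0$; so $\Hom_A(A / L, W) = 0$. The Goldie quotient ring
$Q$ of $A / \p$ embeds in $W$, so $L$ annihilates no nonzero element of $Q$.
Since $Q$ is simple artinian, $Q L = Q$. Clearing denominators in an expression
for $1$, we obtain an element of $L$ that is regular modulo $\p$.
\end{proof}

A noetherian ring is {\em polycentral} if every nonzero ideal of every factor
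ring contains a nonzero central element. Examples are the group algebras of
finitely generated nilpotent groups over a field \cite[Chapter 11]{Pa}, and
their factor rings, such as the quantum tori.

\begin{cor} \label{cor:classes}
The following rings are silting-trivial:
\begin{enumerate}
\item Simple noetherian rings.
\item Polycentral noetherian rings.
\item The enveloping algebra $\mrm{U}(\g)$ of a finite dimensional solvable Lie
algebra $\g$ over a field $\k$ of characteristic $0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Goldie's theorem the zero ideal of a prime noetherian ring is localizable.
With Corollary \ref{cor:noeth} this proves (1). It also shows that a prime $\p$
of a noetherian ring $A$ is localizable whenever the following holds:
\begin{itemize}
\item[($\ast$)] for every ideal $J \subsetneq \p$ there is a nonzero
$y \in \p / J$ with $A y = y A$ and $\CC(\p) y = y \CC(\p)$.
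\end{itemize}
For otherwise we could take $J \subset \p$ maximal such that $\p / J$ is not
localizable, and Lemma \ref{lem:normal} for $A / J$ would give a contradiction.
In a polycentral ring every prime satisfies ($\ast$), and this proves (2).

For (3) let $A := \mrm{U}(\g)$, and assume first that $\k$ is algebraically
closed. Each $\lambda \in G := (\g / [\g, \g])^*$ extends to a locally nilpotent
derivation of $A$. Its exponential is the automorphism $\tau_{\lambda}$ with
$\tau_{\lambda}(\xi) = \xi + \lambda(\xi)$ for $\xi \in \g$. Let $I$ be a proper
stable ideal. By Example \ref{exa:stable} it is preserved by this action of $G$.
The group $G$ is divisible, so it acts trivially on the finite set of primes
minimal over $I$. Let $\p$ be one of these primes.

Take an ideal $J \subsetneq \p$. The adjoint action of $\g$ on $\p / J$ is
locally finite. By Lie's theorem there are $0 \neq y \in \p / J$ and
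$\lambda \in G$ with $\xi y - y \xi = \lambda(\xi) y$ for all $\xi \in \g$. Then
$a y = y \tau_{\lambda}(a)$ for all $a \in A$. Since $\tau_{\lambda}$ preserves
$\p$, condition ($\ast$) holds, and Corollary \ref{cor:noeth} applies.

For a general field $\k$, a silting complex $T$ remains silting after extension
to the algebraic closure. There it is a shifted progenerator, because an
enveloping algebra is a domain. So $\sup T + \sup T^{\vee} = 0$, and we use
Lemma \ref{lem:basic}(2).
\end{proof}

Corollary \ref{cor:noeth} has a converse for noetherian rings that satisfy
Jategaonkar's {\em second layer condition} on both sides, such as noetherian PI
rings. We need only these facts about links between primes of such a ring; see
\cite{Ja} or \cite[Chapters 12 and 14]{GW}. If there is a link from $\p$ to
$\q$, then $\p \q \neq \p \cap \q$, and $A / \p$ and $A / \q$ have the same
classical Krull dimension. A prime with no link to or from any other prime is
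localizable.

\begin{thm} \label{thm:converse}
For a noetherian ring $A$ with the second layer condition, the following are
equivalent:
\begin{enumerate}
\item[(i)] Every factor ring of $A$ is silting-trivial.
\item[(ii)] $\p \q = \p \cap \q$ for all distinct maximal ideals $\p, \q$.
\item[(iii)] Every maximal ideal of $A$ is localizable.
\end{enumerate}
\end{thm}

\begin{proof}
By the facts above a prime linked with a maximal ideal is maximal, and (ii)
implies (iii). Condition (iii) passes to factor rings, so it implies (i) by
Corollary \ref{cor:noeth}.

Suppose (ii) fails for $\p$ and $\q$. Passing to a factor ring, we can assume
that $\p \q = 0$ and $L := \p \cap \q \neq 0$. Since $L^2 = 0$ and
$A / L \cong A / \p \times A / \q$, there is an idempotent $e \in \p$ with
$f := 1 - e \in \q$. Then $e A f = 0$. Also $e L = L f = 0$, so
$0 \neq L \subset f A e$. For $T := A e[1] \oplus A f$ we get
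\[ \Hom_{\cat{D}(A)}(T, T[1]) = e A f = 0 , \qquad
\Hom_{\cat{D}(A)}(T, T[-1]) = f A e \neq 0 . \]
Thus $T$ is silting but not trivial, and (i) fails.
\end{proof}

The second criterion does not require any localizable ideals. Note that the
complexes in it are not assumed to be graded, so the graded Nakayama Lemma is
not available.

\begin{thm} \label{thm:graded}
Let $A = \bigoplus_{i \geq 0} A_i$ be a noetherian graded ring such that $A_0$
is local. Then $A$, as an ungraded ring, is silting-trivial.
\end{thm}

\begin{proof}
Let $T$ be a silting complex. Put $p := \sup T$, $q := \sup T^{\vee}$,
$N := \Ho^p T$, $M := \Ho^q T^{\vee}$ and $A_+ := \bigoplus_{i > 0} A_i$. The
main step is to prove that $A_+ N \neq N$.

Choose a graded ideal $J$ maximal such that $L := N / J N$ is nonzero. If $J'$
and $J''$ are strictly larger graded ideals, then $J' J'' N = N$, so
$J' J'' \not\subset J$. Thus in $R := A / J$ a product of nonzero graded ideals
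is nonzero. By considering leading terms we see that $R$ is a prime ring. The
annihilator of $L$ is graded, by Lemma \ref{lem:stable} and Example
\ref{exa:stable}. By maximality it equals $J$; so $L$ is a faithful $R$-module.

Let $Q$ be the Goldie quotient ring of $R$. According to Lemma
\ref{lem:uniform}(1), $L$ has a finite set of generators over
$\End_{\cat{D}(A)}(T)$. If $Q \otimes_R L$ were zero, then one regular element
of $R$ would annihilate all these generators, and hence all of $L$. This
contradicts faithfulness. So $Q \otimes_R L \neq 0$, and there is a nonzero
$R$-linear map $L \to Q$. Since $L$ is finitely generated over $R$, we can
multiply on the right by a common denominator and get a nonzero $R$-linear map
$f : L \to R$. If $A_+ N = N$, then
\[ f(L) \subset \bigcap\nolimits_{n} A_+^n R = 0 , \]
because $R$ is graded. This is a contradiction, so $A_+ N \neq N$.

By symmetry $M A_+ \neq M$. Lemma \ref{lem:basic}(3) for the ring $A_0$ shows
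that
\[ (M / M A_+) \otimes_{A_0} (N / A_+ N) \neq 0 . \]
This group is a quotient of
$M \otimes_A N \cong \Ho^{p+q}(T^{\vee} \otimes_A T)$. Hence $p + q \leq 0$, and
$T$ is trivial by Lemma \ref{lem:basic}(2).
\end{proof}

\begin{exa} \label{exa:rees}
The theorem applies to every noetherian Artin-Schelter regular algebra, over any
field. In particular it applies to all three-dimensional Sklyanin algebras,
which are noetherian by \cite{ATV}. This removes the condition on the order of
the automorphism from \cite[Corollary 2.8]{WZ}.

It also applies to the Rees algebra of a nonnegatively filtered $\k$-algebra $U$
such that $\opn{gr} U$ is connected and noetherian. This is a deformation of
$\opn{gr} U$ over the polynomial ring $\k[\hbar]$, in which $\hbar$ is not in
the Jacobson radical.
\end{exa}

\section{Associative Deformations}

We first treat complete deformations, in the following generality.

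\begin{setup} \label{setup:1}
$A$ is a ring with ideals $A = F^0 \supset F^1 \supset \cdots$, such that
$F^i F^j \subset F^{i+j}$ and $A \cong \varprojlim A / F^n$. We write
$\bar{A} := A / F^1$. Each $\bar{A}$-bimodule $G^n := F^n / F^{n+1}$ is
generated by elements that commute with all elements of $\bar{A}$.
\end{setup}

The basic instance is an $\m$-adically complete $\K$-algebra, with
$F^n := \m^n A$. In Setup \ref{setup:1} the left and right actions of the center
of $\bar{A}$ on $G^n$ agree. By completeness $F^1 \subset \Jac(A)$, and
idempotents lift from $\bar{A}$ to $A$. For a perfect complex $T$ we write
$\bar{T} := \bar{A} \otimes_A T$.

\begin{lem} \label{lem:reduce}
In Setup \textup{\ref{setup:1}}, assume either that $\bar{A}$ is centrally
local, or that each $G^n$ is a direct sum of copies of the bimodule $\bar{A}$.
If $T$ is a silting complex over $A$, then $\bar{T}$ is a silting complex over
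$\bar{A}$.
\end{lem}

\begin{proof}
For an $A$-bimodule $M$ define the complex of abelian groups
\[ \Phi(M) := T^{\vee} \otimes_A M \otimes_A T . \]
Each of its terms is, functorially in $M$, a summand of a finite direct sum of
copies of $M$. So $\Phi$ is exact, and it commutes with direct sums and inverse
limits. We know that $\bar{T}$ generates, and that
$\Phi(\bar{A}) = \bar{T}^{\vee} \otimes_{\bar{A}} \bar{T}$. Assume, aiming for a
contradiction, that $d := \sup \Phi(\bar{A}) > 0$.

We claim that
\begin{equation} \label{eqn:bound}
\sup \Phi(G^n) \leq d \quad \text{for all } n .
\end{equation}
This is clear in the second case. In the first case let $R \subset \bar{A}$ be
the given central subring. Its two actions on $G^n$ agree, so $\Phi(G^n)$ is a
complex of $R$-modules. The localization at a maximal ideal $\p \subset R$ is
\[ \Phi(G^n)_{\p} \cong \bar{T}_{\p}^{\vee} \otimes_{\bar{A}_{\p}} G^n_{\p}
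\otimes_{\bar{A}_{\p}} \bar{T}_{\p} . \]
Parts (1) and (3) of Lemma \ref{lem:basic} give
\[ \sup \Phi(G^n)_{\p} \leq \sup \bar{T}_{\p}^{\vee} + \sup \bar{T}_{\p}
= \sup \Phi(\bar{A})_{\p} \leq d , \]
and (\ref{eqn:bound}) follows.

Let $z \in \Phi(F^1)$ be a cocycle of degree $d + 1$. Using (\ref{eqn:bound}) we
find, one after the other, elements $w_n \in \Phi(F^n)$ of degree $d$ such that
\[ z - \mrm{d}(w_1 + \cdots + w_n) \in \Phi(F^{n+1}) . \]
By completeness the sum $w := \sum w_n$ exists in $\Phi(F^1)$, and
$z = \mrm{d}(w)$. Thus $\Ho^{d+1} \Phi(F^1) = 0$. In the exact sequence
\[ \Ho^d \Phi(A) \to \Ho^d \Phi(\bar{A}) \to \Ho^{d+1} \Phi(F^1) \]
the first term is also zero, since $T$ is silting. This contradicts the
definition of $d$.
\end{proof}

\begin{lem} \label{lem:lift}
In Setup \textup{\ref{setup:1}}, let $T$ be a silting complex over $A$. If
$\bar{T}$ is trivial, then so is $T$.
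\end{lem}

\begin{proof}
Write $\bar{T} \cong \bigoplus \bar{e}_j \bar{P}[-j]$, and lift each $\bar{e}_j$
to an idempotent $e_j \in A$. If $u \in e_j A (1 - e_j)$ lies in $F^n$, then its
class $g \in G^n$ satisfies $g = \bar{e}_j g (1 - \bar{e}_j) = 0$. So
$u \in \bigcap F^n = 0$. Likewise $(1 - e_j) A e_j = 0$, and thus $e_j$ is
central. The only idempotent in $\Jac(A)$ is $0$, so $\{ e_j \}$ is a central
partition.

The top cohomology of a perfect complex $V$ is finitely generated. Hence
$\sup V = \sup \bar{V}$, by right exactness and the Nakayama Lemma. Applying
this to $e_j T$ and its dual, we get $\sup e_j T \leq j$ and
$\sup T^{\vee} e_j \leq -j$. Now use Lemma \ref{lem:basic}(2).
\end{proof}

We can now prove the main result.

\begin{thm} \label{thm:main}
Let $\K$ be a commutative ring, $\m \subset \K$ an ideal, $A$ a $\K$-algebra,
and $\bar{A} := A / \m A$. Assume one of the following:
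\begin{enumerate}
\item[(a)] $A$ is $\m$-adically complete, and $\bar{A}$ is centrally local
\textup{(}for example commutative or Azumaya\textup{)}.
\item[(b)] $A$ is $\m$-adically complete and flat over $\K$, the ideal $\m$ is
maximal, and $\bar{A}$ is silting-trivial \textup{(}for example any ring in
Corollary \textup{\ref{cor:classes}} or Theorem \textup{\ref{thm:graded})}.
\item[(c)] $A$ is noetherian, $\m A \subset \Jac(A)$, and the maximal ideals of
$\bar{A}$ are localizable \textup{(}for example $\bar{A}$ is commutative, simple
or polycentral\textup{)}.
\end{enumerate}
Then every silting complex over $A$ is isomorphic to $\bigoplus_j e_j P[-j]$,
for a progenerator $P$ and a central partition $\{ e_j \}$.
\end{thm}

\begin{proof}
In cases (a) and (b) we are in Setup \ref{setup:1}, with $F^n := \m^n A$. In
case (b) flatness gives
\[ G^n \cong (\m^n / \m^{n+1}) \otimes_{\K / \m} \bar{A} , \]
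which is a direct sum of copies of $\bar{A}$. So in both cases Lemma
\ref{lem:reduce} says that a silting complex $T$ has a silting reduction
$\bar{T}$. This reduction is trivial, by Corollary \ref{cor:central} in case (a)
and by assumption in case (b). By Lemma \ref{lem:lift}, $T$ is trivial.

In case (c) the ideal $\m A$ is generated by finitely many central elements
$y_1, \ldots, y_r$. A maximal ideal $\p$ of $A$ contains $\Jac(A)$, and hence
all the $y_i$. Since $\p / \m A$ is localizable, $r$ applications of Lemma
\ref{lem:normal} show that $\p$ is localizable. Now use Corollary
\ref{cor:noeth}.
\end{proof}

\begin{cor} \label{cor:main}
Let $A$ be as in Theorem \textup{\ref{thm:main}}.
\begin{enumerate}
\item Any ring derived Morita equivalent to $A$ is Morita equivalent to $A$.
The same is true for $\K$-algebras and $\K$-linear equivalences.
\item Suppose $A$ is flat over $\K$, and $\bar{A}$ is nonzero with no nontrivial
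central idempotents. For any flat $\K$-algebra $B$, every two-sided tilting
complex over $B$-$A$ is a shift of an invertible bimodule. In particular
\[ \opn{DPic}_{\K}(A) = \opn{Pic}_{\K}(A) \times \Z . \]
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:morita}. In (2) the ring $A$ has no nontrivial
central idempotents, because $\m A \subset \Jac(A)$.
\end{proof}

For symplectic deformations the conclusion survives when the parameter is
inverted.

\begin{cor} \label{cor:generic}
Let $\k$ be a field of characteristic $0$, and let $A$ be a flat $\hbar$-adically
complete $\k[[\hbar]]$-algebra. Assume that $\bar{A} = A / \hbar A$ is the
coordinate ring of a smooth connected affine variety, and that the Poisson
bracket induced by $\hbar^{-1} [-,-]$ is symplectic. Then $A[\hbar^{-1}]$ is
silting-trivial.
\end{cor}

\begin{proof}
By Corollary \ref{cor:classes}(1) it suffices to recall why $A[\hbar^{-1}]$ is
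simple and noetherian. The ring $A$ is noetherian, being complete with
associated graded ring $\bar{A}[\hbar]$. If $I$ is a nonzero ideal of
$A[\hbar^{-1}]$, then the image of $I \cap A$ in $\bar{A}$ is a nonzero Poisson
ideal. Hamiltonian vector fields generate all vector fields, so this ideal is
preserved by all $\k$-linear derivations, and it equals $\bar{A}$. Hence $I$
contains a unit $1 + \hbar a$.
\end{proof}

\begin{rem}
Corollary \ref{cor:main} contains \cite[Theorem 2.7]{Ye2}. The method of
reducing modulo $\m$ and then using the Nakayama Lemma is taken from that paper.
For algebras that are finite over a complete noetherian local ring, and under
flatness or Tor-independence assumptions, the reduction of tilting and silting
complexes was studied by Rickard \cite{Ri3}, Eisele \cite{Ei} and Gnedin
\cite{Gn}. The second case of Lemma \ref{lem:reduce} is a straightforward
extension of their reduction step. The first case needs no Tor-independence.

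The proof of Theorem \ref{thm:main}(a) uses only Setup \ref{setup:1}, and not a
central parameter. So every ring that is complete for a multiplicative
filtration $\{ F^n \}_{n \geq 0}$, with commutative associated graded ring, is
silting-trivial. An example is the ring of formal microdifferential operators of
order $\leq 0$.

Case (a) applies to star products on $\mrm{C}^{\infty}(X)[[\hbar]]$. We do not
know whether Corollary \ref{cor:generic} holds for them.
\end{rem}

We end with examples showing that the hypotheses cannot simply be dropped. Two
of them use the construction of Bongartz \cite{Bo}. Let $M$ be a module with a
resolution of length $1$ by finitely generated projective modules. Assume that
$\Ext^1_A(M, M) = 0$, and that $\Ext^1_A(M, A)$ is generated by $r$ elements
over $\End_A(M)$. These elements define an extension
\[ 0 \to A \to N \to M^r \to 0 . \]
The long exact sequences show that $T := N \oplus M$ has no self-extensions, and
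clearly $T$ generates. So $T$ is a tilting complex. It is not trivial unless $M$
is projective.

\begin{exa}
{\em Separated deformations.} Let $\K := \k[[\hbar]]$, $R := \K[x]$ and
$f := 1 - \hbar x$. Then $R / (f) \cong \k((\hbar))$ is a field. Define
\[ \Gamma := \begin{pmatrix} R & R \\ f R & R \end{pmatrix} , \qquad
A := R \cdot 1 + \hbar \Gamma . \]
The ring $A$ is prime, and it is free over $R$ with basis
$1, \hbar e_{11}, \hbar e_{12}, \hbar f e_{21}$. So it is a noetherian, flat and
$\hbar$-adically separated $\K$-algebra. Its reduction
$\bar{A} \cong \k[x, u, v, w] / (u, v, w)^2$ is commutative with connected
spectrum.

Let $M := R / (f)$, on which $\Gamma$ and $A$ act through the upper left entry.
There is an exact sequence
$0 \to \Gamma e_{22} \to \Gamma e_{11} \to M \to 0$, and $e_{22} M = 0$. As an
$R$-module $M$ is supported at the maximal ideal $(f)$, where $A$ and $\Gamma$
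have the same localization. Hence $M$ has projective dimension $1$ over $A$, and
$\Ext^1_A(M, M) = 0$. The module $\Ext^1_A(M, A)$ is finitely generated over
$R$, so we get a tilting module $T = N \oplus M$. In
$B := \End_A(T)^{\mrm{op}}$ the central element $f$ is a nonzero zero-divisor,
so $B$ is not prime. Thus $A$ and $B$ are derived Morita equivalent, but not
Morita equivalent.
\end{exa}

\begin{exa}
{\em Graded rings that are not noetherian.} Let $V$ be a free
$\k[g, g^{-1}]$-module of countably infinite rank, and let
$\Lambda := \End_{\k}(V)$. Consider the connected graded algebra
$A := \k + z \Lambda[z]$, with $z$ central of degree $1$. Put $f := 1 - z g$ and
$M := A / A f$. The element $f$ is regular, so
\[ \Ext^1_A(M, A) = A / f A , \qquad \Ext^1_A(M, M) = A / (f A + A f) . \]
The first group is nonzero, by comparing degrees. Both groups are spanned by the
classes of $z^n \lambda$ with $n \geq 2$ and $\lambda \in \Lambda$, since
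$a \equiv (z g)^2 a$ modulo $f A$.

The operator $[g, -]$ on $\Lambda$ is surjective, its cokernel being
$\Ext^1_{\k[g, g^{-1}]}(V, V) = 0$. As
$z^n [g, \lambda] = [z^{n-1} \lambda, f]$, we get $\Ext^1_A(M, M) = 0$. Next let
$\iota \in \Lambda$ map a $\k$-basis of $V$ bijectively to a
$\k[g, g^{-1}]$-basis. Every $\lambda$ equals $c \iota$ for some $c$ commuting
with $g$. So $z^n \lambda = (z^{n-1} c)(z \iota)$, where $z^{n-1} c$ commutes
with $f$ and thus defines an endomorphism of $M$. Therefore $z \iota$ generates
$\Ext^1_A(M, A)$ over $\End_A(M)$, and $A$ has a nontrivial tilting module.
\end{exa}

\begin{exa}
{\em Lie algebras that are not solvable.} Let $\g := \mathfrak{sl}_2$ over a
field $\k$ of characteristic $0$, and let $U := \mrm{U}(\g)$. Let $C$ be the
Chevalley-Eilenberg resolution of $\k$, and let $T \subset C$ be the subcomplex
of terms of degree $\geq -2$. There is a distinguished triangle
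\[ U[2] \to T \to \k \to U[3] ; \]
up to shift, $T$ is a spherical twist of $U$ in the sense of \cite{ST}. Recall
that $C^{\vee}$ is a resolution of $\k[-3]$. So $\Hom_U(T, U[2])$ has cohomology
only in degree $0$. The same holds for $\Hom_U(T, \k)$, because
$\g^* \to \bigwedge^2 \g^*$ is bijective. Hence
$\Hom_{\cat{D}(U)}(T, T[i]) = 0$ for $i \neq 0$.

To see that $T$ generates, it suffices by \cite[Lemma 2.2]{Nm} to show that a
K-flat complex $X$ with $\Hom_U(T, X)$ acyclic is itself acyclic. For such $X$
the map $X[-3] \to C^{\vee} \otimes_U X$ is a quasi-isomorphism, and hence so is
the $U$-linear map $X \to \k \otimes_U X$. Thus $X$ is isomorphic in
$\cat{D}(U)$ to a direct sum of shifts of $\k$. This sum is empty, since
$\Hom_{\cat{D}(U)}(T, \k) \neq 0$.

So $T$ is a tilting complex over the domain $U$, with cohomology in degrees $-2$
and $0$, and $U$ is not silting-trivial. By contrast, its Rees algebra is
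silting-trivial (Example \ref{exa:rees}), and so is the $\hbar$-adic completion
of the Rees algebra (Theorem \ref{thm:main}).
\end{exa}

\end{document}
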